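\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pin}{Pin}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{remarks}{Remarks}

\title{On the abstract rigidity matroids of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generic points of an irreducible variety $X$ spanning $\PP^{d-1}$ define, through Kalai's hyperconnectivity matrix, a family of abstract $d$-rigidity matroids. For $d\ge3$ we determine the weak order among these families, and show that over $\CC$ the family determines $X$ up to projective transformations and field automorphisms. In particular, there are infinitely many abstract $d$-rigidity families. This settles, for every $d\ge 3$, the question of whether rigidity, hyperconnectivity and the cofactor matroids give the only ones. We also prove that infinitely many families are minimal in the weak order.
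\end{abstract}

\section{Introduction}

Let $n\ge d\ge1$. An \emph{abstract $d$-rigidity matroid} is a matroid on the edge set of $K_n$ that has rank $dn-\binom{d+1}{2}$ and in which every copy of $K_{d+2}$ is a circuit. The notion is due to Graver \cite{Graver}, and this form of the definition to Nguyen \cite{Nguyen}. An \emph{abstract $d$-rigidity family} is a sequence $\cM=(M_n)_{n\ge d}$ of such matroids, where $M_n$ is invariant under permutations of the vertices of $K_n$ and $M_{n+1}$ restricts to $M_n$. Sequences of this kind were studied by Kalai \cite{KalaiSym}. A family assigns a rank to every finite graph. We write $\cM\preceq\cM'$ if every graph that is independent in $\cM$ is independent in $\cM'$, or equivalently, if no graph has larger rank in $\cM$ than in $\cM'$.

There are three classical examples: generic bar-joint rigidity $\mathcal R_d$, Kalai's hyperconnectivity $\cH_d$ \cite{KalaiHyp}, and Whiteley's cofactor matroids $\mathcal C_d$ \cite{Whiteley}. Whether there is any other family is stated as an open problem by Dewar and Vermant \cite[Section 1.1]{DV}. They construct new symmetric abstract $d$-rigidity matroids on each $K_n$ with $n$ large, but these restrict to the usual rigidity matroid on $K_{n-1}$, and so do not form a family. In the other direction, Tyomkyn \cite{Tyomkyn} proved that $\mathcal R_2$ is the only $2$-rigidity family in which $K_{3,3}$ is independent.

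Let $K$ be a field, let $V=K^d$, and let $G=(U,E)$ be a graph. A \emph{placement} of $G$ is a map $p:U\to V\setminus\{0\}$. It is \emph{in general position} if any $d$ of the vectors $p_u$ are linearly independent. A \emph{motion} of $(G,p)$ is a map $w:U\to V^*$ such that
\begin{equation}\label{eq:motion}
w_u(p_v)=w_v(p_u)\qquad\text{for every } uv\in E.
\end{equation}
The matrix of this linear system is the \emph{hyperconnectivity matrix}. We denote its rank by $\rank(G,p)$, and the matroid that its rows define on the complete graph on $U$ by $H(p)$. Rescaling the vectors $p_u$, or applying an element of $GL(V)$ to all of them, does not change $H(p)$.

Throughout, a \emph{variety} is an irreducible closed subvariety of $\PP^{d-1}$ that lies in no hyperplane, over some algebraically closed field. Different varieties may have different ground fields.

\begin{defn}
Let $X$ be a variety. A graph $G=(U,E)$ is \emph{independent in $\cH(X)$} if $\rank(G,p)=|E|$ for some placement $p$ whose vectors all represent points of $X$.
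\end{defn}

This defines an abstract $d$-rigidity family (Lemma \ref{lem:family}). The family $\cH_d$ is $\cH(\PP^{d-1}_\CC)$.

To compare two varieties we use their projective invariants. Let $b_0,\ldots,b_d,q_1,\ldots,q_N$ be points of $\PP^{d-1}$ in general position. There is a unique projective transformation taking $b_1,\ldots,b_d$ to the coordinate points $e_1,\ldots,e_d$, and $b_0$ to $e_1+\cdots+e_d$. It takes $q_j$ to a point $(t_{j,1}:\cdots:t_{j,d-1}:1)$, and we call $t=(t_{j,a})$ the \emph{frame coordinates} of the tuple. A \emph{relation} of $X$ is a polynomial $f\in\ZZ[t]$, for some $N\ge0$, that vanishes at the frame coordinates of every such tuple of points of $X$. For instance, a prime number is a relation of $X$ exactly when it is the characteristic of the ground field.

We can now state our main theorem.

\begin{thm}\label{main}
Let $d\ge3$, and let $X$ and $Y$ be varieties in $\PP^{d-1}$.
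\begin{enumerate}[label={\rm(\roman*)}]
\item $\cH(X)\preceq\cH(Y)$ if and only if every relation of $Y$ is a relation of $X$.
\item If both ground fields are $\CC$, then $\cH(X)=\cH(Y)$ if and only if $Y$ is projectively equivalent to the image of $X$ under an automorphism of the field $\CC$.
\item If the ground fields have distinct positive characteristics, then no abstract $d$-rigidity family $\cM$ satisfies both $\cM\preceq\cH(X)$ and $\cM\preceq\cH(Y)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For every $d\ge3$, there are infinitely many abstract $d$-rigidity families all of whose matroids are representable over $\QQ$. Moreover, the poset of all abstract $d$-rigidity families has infinitely many minimal elements.
\end{cor}

The proof rests on one observation. Attaching a copy of $K_{d+1,d}$ to a graph imposes a linear relation among $d+1$ of the covectors $w_u$. The coefficients depend on the placement, but they are nonzero scalars, and scalars have no effect on linear subspaces. Graphs can therefore compute sums and intersections of subspaces, and the answer does not depend on where the auxiliary vertices are placed. Von Staudt's constructions \cite{Staudt} then turn every integer polynomial into a graph whose rank drops exactly where the polynomial vanishes. For part (iii), we show that one such computation can be followed using the matroid axioms alone.

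\begin{remarks}\,
\begin{enumerate}[leftmargin=*]
\item We do not settle the case $d=2$ of the problem. There the only variety is the projective line, and the proof of Theorem \ref{main} needs a plane.
\item When $X$ is the rational normal curve, $\cH(X)$ consists of the matroids studied by Crespo Ruiz and Santos \cite{CRS}. They identified these with bar-joint rigidity on the moment curve and with cofactor rigidity on a conic. Hyperconnectivity and related matroids in positive characteristic are considered in \cite{BDGGL}.
\item Encoding polynomials by incidences is a classical method in matroid theory and projective geometry; see Mac Lane \cite{MacLane}, Mn\"ev \cite{Mnev}, and Sturmfels and Whiteley \cite{SW}. In those constructions the auxiliary points occupy special positions. In our setting every vertex has to be a generic point of $X$, so the constructed points are carried by the motions instead.
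\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} contains the basic facts about motions, together with the form of von Staudt's constructions that we need. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}. Section \ref{sec:disc} gives an example and two questions.

\section{Preliminary results}\label{sec:prelim}

\subsection{Vertices of small degree}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. The first two lemmas are standard (see \cite{GSS,KalaiHyp}). We include the proofs, since we work in arbitrary characteristic.

\begin{lem}\label{lem:abstract}
Let $M$ be an abstract $d$-rigidity matroid on $K_n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $F$ be a flat of $M$ and let $Q$ be a clique of the graph $F$. If a vertex $v$ has at least $d$ neighbors in $Q$ in this graph, then $Q\cup\{v\}$ is a clique of $F$.
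\item Every $d$-degenerate subgraph of $K_n$ is independent in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
A missing edge from $v$ to $Q$ would be the only edge outside $F$ in some copy of the circuit $K_{d+2}$. This gives (a). A $d$-degenerate subgraph of $K_n$ is contained in a graph obtained from $K_d$ by adding $n-d$ vertices one at a time, each with exactly $d$ earlier neighbors. The latter graph spans $M$ by (a), and it has $dn-\binom{d+1}2$ edges. Hence it is a basis.
\end{proof}

For a symmetric bilinear form $B$ on $V$, the map $u\mapsto B(p_u,\cdot)$ satisfies \eqref{eq:motion} on every pair of vertices. Such motions are called \emph{trivial}.

\begin{lem}\label{lem:family}
Let $n\ge d$ and let $p$ be a placement of $K_n$ in general position. Then every motion of $(K_n,p)$ is trivial, and $H(p)$ is an abstract $d$-rigidity matroid in which every copy of $K_{d+1,d+1}$ is dependent. For every variety $X$, $\cH(X)$ is an abstract $d$-rigidity family.
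\end{lem}

\begin{proof}
If a vertex $v$ has degree at most $d$, then the equations of its edges involve $w_v$ through linearly independent vectors, and no other equation involves $w_v$. It follows that $d$-degenerate graphs are independent, and so $\rank(K_n,p)\ge dn-\binom{d+1}{2}$. The trivial motions form a space of dimension $\binom{d+1}2$, because $p$ spans $V$. So equality holds, and there are no other motions.

The graph $K_{d+2}$ has one more edge than its rank, and it becomes $d$-degenerate when any edge is deleted. Thus it is a circuit. For a copy of $K_{d+1,d+1}$, take linear dependencies $\sum_u\lambda_up_u=0$ and $\sum_v\mu_vp_v=0$ on its two sides. Then $\sum_{u,v}\lambda_u\mu_v\,(w_u(p_v)-w_v(p_u))=0$ identically in $w$, so the copy is dependent.

The placements of $K_n$ on $X$ form an irreducible algebraic set. On this set, the independence of a given graph is an open condition. So is the linear independence of $d$ given vectors, and this condition can be met because $X$ spans $\PP^{d-1}$. Hence, for all $p$ in a dense open subset, $p$ is in general position and the independent sets of $H(p)$ are exactly the subgraphs of $K_n$ that are independent in $\cH(X)$. Symmetry and compatibility with restriction are clear from the definition of $\cH(X)$.
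\end{proof}

We call a placement in this dense open subset \emph{generic on $X$}.

Suppose that $G=(U,E)$ has a distinguished clique $\Gamma$ with at least $d$ vertices, and that $p$ is in general position. Let $\Pin(G,p)$ be the space of motions that vanish on $\Gamma$. By Lemma \ref{lem:family}, every motion agrees on $\Gamma$ with a unique trivial motion. Therefore
\begin{equation}\label{eq:rank}
\rank(G,p)=d|U|-\binom{d+1}{2}-\dim\Pin(G,p).
\end{equation}

\subsection{Tying a set of vertices}

Let $S$ be a set of $d+1$ vertices of a graph. To \emph{tie} $S$ is to add $d$ new vertices and join each of them to all of $S$. The next lemma expresses, in terms of motions, the familiar dependency in $K_{d+1,d+1}$ used above (compare \cite{BR,KalaiHyp}).

\begin{lem}\label{lem:tie}
Let $G'$ be obtained from $G$ by tying $S$, and let $p$ be a placement of $G'$ in general position. Let $\sum_{u\in S}\lambda_up_u=0$ be a nontrivial linear dependency. Then all $\lambda_u$ are nonzero, and a motion $w$ of $G$ extends to a motion of $G'$ if and only if
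\begin{equation}\label{eq:tie}
\sum_{u\in S}\lambda_uw_u=0.
\end{equation}
The extension is unique when it exists.
\end{lem}

\begin{proof}
By general position, the vectors $p_u$ with $u\in S$ span $V$, their dependency is unique up to a scalar, and none of its coefficients is zero. For a new vertex $v$, the equations \eqref{eq:motion} prescribe the value $w_u(p_v)$ for $w_v$ at each $p_u$, $u\in S$. There is at most one such linear form, and it exists exactly when $\sum_{u\in S}\lambda_uw_u$ vanishes at $p_v$. The vectors of the $d$ new vertices form a basis of $V$, and the lemma follows.
\end{proof}

\subsection{Von Staudt's constructions}

From now on $d\ge3$. Let $\Gamma=\{b_0,\ldots,b_d,q_1,\ldots,q_N\}$ be a set of symbols. A \emph{term} is an expression built from elements of $\Gamma$ with two binary operations $\vee$ and $\wedge$. Given a placement $p$ of $\Gamma$, the \emph{value} $\tau(p)$ of a term $\tau$ is the subspace of $V$ obtained by reading $g\in\Gamma$ as $Kp_g$, $\vee$ as sum, and $\wedge$ as intersection.

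For an arbitrary $t\in K^{N(d-1)}$, let $p^t$ be the placement
\[
b_0\mapsto e_1+\cdots+e_d,\qquad b_a\mapsto e_a\quad(1\le a\le d),\qquad q_j\mapsto(t_{j,1},\ldots,t_{j,d-1},1).
\]
A term is \emph{stable} if, for each of its subterms $\sigma$ (including the term itself), the dimension of $\sigma(p^t)$ depends neither on the field $K$ nor on $t$.

\begin{lem}\label{lem:staudt}
For every $f\in\ZZ[t]$ there is a stable term $\tau_f$ such that, for all $K$ and $t$, the space $\tau_f(p^t)$ is spanned by $f(t)e_1+e_d$.
\end{lem}

\begin{proof}
We identify a nonzero vector with its span. Call a vector with entries in $\ZZ[t]$ \emph{constructible} if it is the value of one stable term for all $K$ and $t$. In each identity below, the vectors joined inside a pair of brackets are linearly independent, and the intersection is one-dimensional. This holds over every field and for all values of the parameters. So the left side is constructible whenever the vectors on the right side are.

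For $q=(s_1,\ldots,s_{d-1},1)$ and $1\le a\le d-1$, we have
\[
s_ae_a+e_d=\Bigl[q\vee\bigvee_{c\ne a,d}e_c\Bigr]\wedge[e_a\vee e_d].
\]
Thus $e_a+e_d$ and $t_{j,a}e_a+e_d$ are constructible. For distinct $a,c\le d-1$,
\begin{align*}
e_a-e_c&=[(e_a+e_d)\vee(e_c+e_d)]\wedge[e_a\vee e_c],\\
xe_a+e_d&=[(xe_c+e_d)\vee(e_a-e_c)]\wedge[e_a\vee e_d].
\end{align*}
Hence the set $P$ of polynomials $x$ for which $xe_a+e_d$ is constructible does not depend on $a$, and it contains $1$ and all the variables. For $x,y\in P$ we have
\[
xe_1+ye_2+e_d=[(xe_1+e_d)\vee e_2]\wedge[(ye_2+e_d)\vee e_1].
\]
In particular $e_1+e_2+e_d$ is constructible. Finally,
\begin{align*}
e_1+e_2&=[(e_1+e_2+e_d)\vee e_d]\wedge[e_1\vee e_2],\\
(x-y)e_1+e_d&=[(xe_1+ye_2+e_d)\vee(e_1+e_2)]\wedge[e_1\vee e_d],\\
xe_1-e_2&=[(xe_1+e_d)\vee(e_2+e_d)]\wedge[e_1\vee e_2],\\
xye_1+e_d&=[(ye_2+e_d)\vee(xe_1-e_2)]\wedge[e_1\vee e_d].
\end{align*}
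So $P$ is closed under subtraction and multiplication, and therefore $P=\ZZ[t]$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We deduce Theorem \ref{main} from two propositions. The first concerns matrices, and the second concerns arbitrary abstract rigidity matroids.

\begin{prop}\label{prop:poly}
For every $f\in\ZZ[t]$ there are a graph $G_f$, whose vertex set contains $\Gamma$, and an integer $r$ with the following property. Let $p$ be a placement of $G_f$ in general position, over any field, and let $t$ be the frame coordinates of $p|_\Gamma$. Then
\[
\rank(G_f,p)=
\begin{cases}
r-1&\text{if } f(t)=0,\\
r&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{prop}\label{prop:char}
For every $m\ge1$ there are two graphs $A$ and $A'$ on a common vertex set $U$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $p$ be a placement of $U$ in general position over a field $K$. If $m=0$ in $K$, then $A$ does not span $H(p)$. If $m+1=0$ in $K$, then $A'$ does not span $H(p)$.
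\item Let $M$ be an abstract $d$-rigidity matroid on the complete graph on $U$ in which every copy of $K_{d+1,d+1}$ is dependent. Then at least one of $A$ and $A'$ spans $M$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
To every term $\tau$ we associate a graph $G_\tau$ in which $\Gamma$ is a clique, and a vertex $u_\tau\notin\Gamma$ of $G_\tau$. We show by induction that, for every placement $p$ in general position,
\begin{equation}\label{eq:output}
\{w_{u_\tau}:\,w\in\Pin(G_\tau,p)\}=\tau(p)^\perp,
\end{equation}
where $\perp$ denotes the annihilator in $V^*$. At the same time we compute $\mu(\tau)=\dim\Pin(G_\tau,p)$.

If $\tau=g\in\Gamma$, we add to the clique $\Gamma$ one vertex $u_\tau$, adjacent only to $g$. Since $w_g=0$, the only condition is $w_{u_\tau}(p_g)=0$. So \eqref{eq:output} holds, and $\mu(g)=d-1$.

For the terms $\sigma\wedge\tau$ and $\sigma\vee\tau$, we start from the union of copies of $G_\sigma$ and $G_\tau$ that have exactly the vertices of $\Gamma$ in common. The motions of this union that vanish on $\Gamma$ form the space
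\[
W=\Pin(G_\sigma,p)\oplus\Pin(G_\tau,p).
\]

To form $G_{\sigma\wedge\tau}$, we add an isolated vertex $u=u_{\sigma\wedge\tau}$, and tie the set consisting of $u_\sigma$, $u_\tau$, $u$ and $d-2$ vertices of $\Gamma$. By Lemma \ref{lem:tie}, each element of $W$ has a unique extension, and in it $w_u=\alpha w_{u_\sigma}+\beta w_{u_\tau}$, for nonzero scalars $\alpha,\beta$ that depend only on $p$. Thus $w_u$ ranges over
\[
\sigma(p)^\perp+\tau(p)^\perp=(\sigma(p)\cap\tau(p))^\perp,
\]
as required, and
\begin{equation}\label{eq:meet}
\mu(\sigma\wedge\tau)=\mu(\sigma)+\mu(\tau).
\end{equation}

To form $G_{\sigma\vee\tau}$, we tie the set consisting of $u_\sigma$, $u_\tau$ and $d-1$ vertices of $\Gamma$, and put $u_{\sigma\vee\tau}=u_\sigma$. By Lemma \ref{lem:tie}, restriction identifies $\Pin(G_{\sigma\vee\tau},p)$ with the kernel of a map
\[
W\to V^*,\qquad w\mapsto\alpha w_{u_\sigma}+\beta w_{u_\tau},
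\]
where again $\alpha,\beta\ne0$. On this kernel, $w_{u_\sigma}$ ranges over $\sigma(p)^\perp\cap\tau(p)^\perp=(\sigma(p)+\tau(p))^\perp$. This completes the proof of \eqref{eq:output}. The image of the map is $(\sigma(p)\cap\tau(p))^\perp$, and so
\begin{equation}\label{eq:join}
\mu(\sigma\vee\tau)=\mu(\sigma)+\mu(\tau)-d+\dim(\sigma(p)\cap\tau(p)).
\end{equation}

Now let $\tau_f$ be given by Lemma \ref{lem:staudt}, and set $G_f=G_{\tau_f\vee b_d}$. After a linear transformation and a rescaling of the vectors, we may assume that $p|_\Gamma=p^t$. The last summand in \eqref{eq:join} is determined by the dimensions of $\sigma(p)$, $\tau(p)$ and $(\sigma\vee\tau)(p)$. Since $\tau_f$ is stable, \eqref{eq:meet} and \eqref{eq:join} show that $\mu(\tau_f)$ depends neither on the field nor on $p$. One more application of \eqref{eq:join} gives
\[
\dim\Pin(G_f,p)=\mu(\tau_f)-1+\dim\bigl(K(f(t)e_1+e_d)\cap Ke_d\bigr).
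\]
The last dimension is $1$ if $f(t)=0$, and $0$ otherwise. The proposition follows from \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
We first build a graph $G$. Its distinguished clique is now $\Gamma=\{b_0,\ldots,b_d\}\cup\Gamma'$, where $\Gamma'$ consists of $d-2$ further vertices. We add the vertices
\[
u_i\quad(0\le i\le m),\qquad z_i,\ v_i^{01},\ v_i^{03},\ v_i^{12},\ v_i^{13}\quad(1\le i\le m),
\]
which we call \emph{main} vertices. Every main vertex is joined to $b_4,\ldots,b_d$ (an empty list when $d=3$). In addition, $v_i^{jk}$ is joined to $b_j$ and $b_k$, every $u_i$ is joined to $b_2$, and $u_0$ is joined to $b_3$. Finally, we tie $T\cup\Gamma'$ for each of the triples $T$ in the list
\begin{equation}\label{eq:triples}
\{u_{i-1},v_i^{01},z_i\},\qquad\{z_i,v_i^{03},v_i^{12}\},\qquad\{z_i,v_i^{13},u_i\}\qquad(1\le i\le m).
\end{equation}
Let $U$ be the vertex set of $G$, and set $A=G+u_mb_3$ and $A'=G+u_mb_0$.

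\smallskip
\emph{Proof of (a).} We may assume that $p_{b_a}=e_a$ for $1\le a\le d$, and that $p_{b_0}=e_1+\cdots+e_d$. Let $x_1,\ldots,x_d$ be the coordinate forms, and assign a linear form $\phi$ to each main vertex by
\begin{gather*}
\phi(u_i)=x_1+ix_3,\qquad\phi(z_i)=x_1-x_2+ix_3,\\
\phi(v_i^{01})=x_2-x_3,\qquad\phi(v_i^{03})=x_1-x_2,\qquad\phi(v_i^{12})=x_3,\qquad\phi(v_i^{13})=x_2.
\end{gather*}
The form of each main vertex vanishes at the vectors of its neighbors in $\Gamma$. Moreover,
\[
\phi(u_{i-1})=\phi(v_i^{01})+\phi(z_i),\qquad
\phi(z_i)=\phi(v_i^{03})+i\,\phi(v_i^{12}),\qquad
\phi(z_i)=\phi(u_i)-\phi(v_i^{13}).
\]

Put $w=0$ on $\Gamma$ and $w_{u_0}=\phi(u_0)$. Go through the triples \eqref{eq:triples} by increasing $i$, and from left to right. When a triple is reached, $w$ is already defined at exactly one of its vertices, namely the one on the left side of the corresponding identity, and there it is a multiple of $\phi$. The coefficients in \eqref{eq:tie} are nonzero. So the identity lets us choose multiples of $\phi$ at the other two vertices for which \eqref{eq:tie} holds. By Lemma \ref{lem:tie}, this produces a nonzero $w\in\Pin(G,p)$.

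The form $\phi(u_m)$ takes the value $m$ at $p_{b_3}$, and $m+1$ at $p_{b_0}$. Hence $w$ is a motion of $A$ if $m=0$ in $K$, and of $A'$ if $m+1=0$ in $K$. Now (a) follows from \eqref{eq:rank}.

\smallskip
\emph{Proof of (b).} Deleting any edge of $K_{d+1,d+1}$ leaves a $d$-degenerate graph. So, by Lemma \ref{lem:abstract}(b), every copy of $K_{d+1,d+1}$ is a circuit of $M$.

Let $F$ be a flat of $M$ containing $G$. Say that a main vertex $v$ \emph{sees} $g\in\Gamma$ if $vg\in F$, and that $v$ is \emph{fixed} if it sees all of $\Gamma$. We use two rules.
\begin{enumerate}[label=(R\arabic*)]
\item A main vertex that sees three of $b_0,b_1,b_2,b_3$ is fixed.
\item If two vertices of a triple $T$ in \eqref{eq:triples} see $b_j$, where $0\le j\le3$, then so does the third.
\end{enumerate}
Rule (R1) follows from Lemma \ref{lem:abstract}(a), since the vertex also sees $b_4,\ldots,b_d$. For (R2), consider the copy of $K_{d+1,d+1}$ that has $T\cup\Gamma'$ on one side, and $b_j$ with the $d$ vertices used to tie $T\cup\Gamma'$ on the other. At most one edge of this circuit is outside the flat $F$, so none is. The two rules imply that if two vertices of a triple are fixed, then so is the third.

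We claim that $G+u_mb_1$ spans $M$. Let $F$ be its closure. If $u_i$ sees $b_1$ and $i\ge1$, then the third triple shows that $z_i$ sees $b_1$, and the first triple then shows that $u_{i-1}$ does. So all $u_i$ and $z_i$ see $b_1$. In particular, $u_0$ is fixed.

Next, let $1\le i\le m$. By the second triple, $v_i^{03}$ sees $b_1$, and so it is fixed. Both $v_i^{03}$ and $v_i^{12}$ now see $b_2$, and hence so does $z_i$. The first and third triples then show that $v_i^{01}$ and $v_i^{13}$ see $b_2$, so these two vertices are fixed as well. Consequently, if $u_{i-1}$ is fixed, then so are $z_i$, $v_i^{12}$ and $u_i$. By induction on $i$, every main vertex is fixed. Using Lemma \ref{lem:abstract}(a), we can add the main vertices to the clique $\Gamma$ one at a time, and then the vertices used in the ties. Thus $F$ is the complete graph, which proves the claim.

Let $R$ be the rank of $M$. By the claim, $G$ has rank at least $R-1$. Suppose that neither $A$ nor $A'$ spans $M$. Then $G$, $A$ and $A'$ all have rank $R-1$, so the closure of $G$ contains $u_mb_3$ and $u_mb_0$. It also contains $u_mb_2$. Applying (R1) to this closure, we find that it contains $u_mb_1$. By the claim $G$ spans $M$, a contradiction.
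\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that $f$ is a relation of $Y$ but not of $X$. Among the placements of $G_f$ on $X$, those in general position with $f(t)\ne0$ form a nonempty open set, so one of them is generic on $X$. By Proposition \ref{prop:poly}, $G_f$ has rank $r$ in $\cH(X)$. Every placement that is generic on $Y$ has $f(t)=0$, so $G_f$ has rank $r-1$ in $\cH(Y)$. Hence $\cH(X)\not\preceq\cH(Y)$.

Conversely, suppose that every relation of $Y$ is a relation of $X$. Let $G$ be a graph on the vertices $q_1,\ldots,q_N$, with edge set $E$, that is independent in $\cH(X)$. Take a placement of $b_0,\ldots,b_d,q_1,\ldots,q_N$ that is generic on $X$, and let $t$ be its frame coordinates. Then $\rank(G,p^t)=|E|$, so some minor of order $|E|$ of the hyperconnectivity matrix of $(G,p^t)$ is nonzero. This minor is given by a polynomial in $\ZZ[t]$. It is not a relation of $X$, and so it is not a relation of $Y$. Therefore $G$ is independent in $\cH(Y)$.

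(ii) Projective transformations and automorphisms of $\CC$ preserve the set of relations. By (i), this gives the ``if'' direction.

Suppose that $\cH(X)=\cH(Y)$. By (i), $X$ and $Y$ have the same relations. Choose $\delta$ such that each of $X$ and $Y$ is the common zero set of forms of degree $\delta$, and let $N$ be the dimension of the space of all forms of degree $\delta$. Consider the following condition on a tuple $(b_0,\ldots,b_d,q_1,\ldots,q_N)$ of points of $X$:
\begin{equation}\label{eq:interp}
\text{every form of degree $\delta$ that vanishes at $q_1,\ldots,q_N$ vanishes on $X$.}
\end{equation}
This is an open condition, since it says that an evaluation matrix has the largest possible rank. It can be satisfied: choose the $q_j$ one at a time, each lowering the dimension of the space of vanishing forms for as long as this is possible.

Let $k\subset\CC$ be a countable algebraically closed field over which $X$ and $Y$ are defined. Since $\CC$ is uncountable, there is a tuple in $X^{d+1+N}$ that lies in no proper closed subset defined over $k$. This tuple is in general position and satisfies \eqref{eq:interp}. Moreover, an integer polynomial vanishes at its frame coordinates $t$ if and only if it is a relation of $X$. Choose a tuple in $Y^{d+1+N}$ in the same way, with frame coordinates $t'$.

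The same integer polynomials vanish at $t$ and at $t'$, so $t\mapsto t'$ defines a field isomorphism $\QQ(t)\to\QQ(t')$. Both fields are finitely generated, so it extends to an automorphism $\theta$ of $\CC$. Let $X'$ and $Y'$ be the images of $X$ and $Y$ under the projective transformations that define $t$ and $t'$. By \eqref{eq:interp}, $X'$ is the common zero set of the forms of degree $\delta$ that vanish at the $N$ points $(t_{j,1}:\cdots:t_{j,d-1}:1)$. The variety $Y'$ has the same description in terms of $t'$. Hence $\theta(X')=Y'$, and $Y$ is projectively equivalent to $\theta(X)$.

(iii) Let $\ell$ and $\ell'$ be the characteristics of the ground fields of $X$ and $Y$. Choose $m\ge1$ with $\ell\mid m$ and $\ell'\mid m+1$, and take $A$, $A'$ and $U$ from Proposition \ref{prop:char}. Suppose that $\cM\preceq\cH(X)$ and $\cM\preceq\cH(Y)$. By Lemma \ref{lem:family}, $K_{d+1,d+1}$ is dependent in $\cM$. By Proposition \ref{prop:char}(a), both $A$ and $A'$ have rank less than $d|U|-\binom{d+1}2$ in $\cM$. This contradicts Proposition \ref{prop:char}(b).
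\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m\ge d-1$, let $X_m\subset\PP^{d-1}_\CC$ be the closure of the curve
\[
s\mapsto(1:s:\cdots:s^{d-2}:s^m).
\]
It is irreducible, lies in no hyperplane, and has degree $m$. The degree is preserved by projective transformations and field automorphisms, so the families $\cH(X_m)$ are pairwise distinct by Theorem \ref{main}(ii). Rational points are Zariski dense in $X_m$. Hence generic placements on $X_m$ can be chosen with rational coordinates, and every matroid in $\cH(X_m)$ is representable over $\QQ$.

For the second assertion, consider a nonempty chain of abstract $d$-rigidity families. For each $n$, its members induce finitely many matroids on $K_n$, and one of these, $M_n$, is the least. Some member of the chain induces both $M_n$ and $M_{n+1}$. Thus $(M_n)_{n\ge d}$ is a family, and it is a lower bound for the chain. By Zorn's lemma, every family lies above a minimal one. For each prime $\ell$, choose a minimal family below $\cH(\PP^{d-1})$, where the ground field has characteristic $\ell$. By Theorem \ref{main}(iii), these minimal families are pairwise distinct.
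\end{proof}

\section{Discussion}\label{sec:disc}

Clinch, Jackson and Tanigawa \cite{CJT} proved that the cofactor matroid is the greatest abstract $3$-rigidity matroid on $K_n$. Corollary \ref{cor} shows that the poset of families has no such element at its lower end. The part of the poset below $\cH_3$ already records arithmetic information.

\begin{example}
Let $d=3$, and let $X$ and $Y$ be smooth complex plane cubics. Two such curves are projectively equivalent exactly when they have the same $j$-invariant, and automorphisms of $\CC$ act on $j$ in the obvious way. So, by Theorem \ref{main}(ii), $\cH(X)=\cH(Y)$ if and only if $j(X)$ and $j(Y)$ are both transcendental, or are algebraic with the same minimal polynomial over $\QQ$. All of these families lie strictly below $\cH_3$.
\end{example}

Every variety is defined by finitely many equations over a finitely generated field. Hence there are only countably many families of the form $\cH(X)$, and our construction does not decide the following.

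\begin{question}
For fixed $d\ge3$, is the set of abstract $d$-rigidity families countable?
\end{question}

One can also evaluate the bar-joint rigidity matrix at generic points of an irreducible algebraic set that affinely spans $\CC^d$. This again gives an abstract $d$-rigidity family. For $d=2$ the family retains very little of the geometry. Indeed, $K_{3,3}$ is independent on every irreducible curve of degree at least three \cite{BR}, so by Tyomkyn's theorem all these curves give $\mathcal R_2$.

\begin{question}
What is the smallest $d$ for which the analog of Theorem \ref{main}(ii) holds for bar-joint rigidity?
\end{question}

\end{document}
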